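\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={460pt,620pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Conditioning L\'evy trees by their largest degrees]{Conditioning (sub)critical L\'evy trees by their largest degrees: classification of the local limits}
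\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We condition a (sub)critical L\'evy tree on the list of all its degrees above a threshold $\delta$. We find every local limit that arises when the sum of these degrees goes to infinity and $\delta$ stays away from $0$. Each list defines an explicit critical branching mechanism. The conditioned trees converge if and only if these mechanisms do, and the limit is the immortal tree or the condensation tree of the limiting mechanism. When $\delta\to\infty$, the convergence holds in total variation, uniformly over all lists, with a bound that is attained in the critical case. For the maximal degree, this removes the assumption on the atoms of the L\'evy measure from a theorem of Abraham, Delmas and Nassif. We also obtain the phase diagram of the tree conditioned jointly on its maximal degree and on its number of large nodes. We assume neither the Grey condition nor any regularity of the L\'evy measure.
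\end{abstract}
\maketitle

\section{Introduction and main results}

A L\'evy tree is the family tree of a continuous-state branching process \cite{LL,DLG}. Each jump of the process is a node of the tree, and the size of the jump is called the degree of the node. For Bienaym\'e-Galton-Watson trees conditioned to be large, two local limits are classical: Kesten's tree, which has an infinite spine, and the condensation tree, which has a node of infinite degree at a finite height. See Jonsson and Stef\'ansson \cite{JS}, Janson \cite{Jan} and Abraham and Delmas \cite{AD14} for conditionings by the size, and He \cite{He17} for the maximal degree.

In the continuum, He and Li \cite{HL} studied the branching process conditioned on a large jump. He \cite{He22} proved that a critical L\'evy tree whose maximal degree $\Delta$ is conditioned to exceed $\delta$ converges to the immortal tree. Abraham, Delmas and Nassif \cite{ADN} constructed the tree conditioned on $\Delta=\delta$. They proved that, as $\delta\to\infty$, it converges to a condensation tree in the subcritical case and, if the atoms of the L\'evy measure are small enough, to the immortal tree in the critical case \cite[Theorems 1.6 and 1.7]{ADN}. Recently, Abraham and Delmas \cite{AD26} obtained the conditioned tree by truncating the immortal tree, which gives another proof of the critical limit. (Their introduction states this for a diffuse L\'evy measure with full support.)

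The maximal degree is the first term of the ranked sequence of degrees. Here we prescribe any number of terms, with arbitrary values, and we give a necessary and sufficient condition for local convergence. The limits of \cite{ADN} turn out to be universal when all the prescribed degrees go to infinity. Otherwise new limits appear, and a critical tree may condense. For discrete trees with a fully prescribed degree sequence, local limits are studied in \cite{GVD}.

\subsection{L\'evy trees}
We consider branching mechanisms
\[
\psi(z)=\alpha z+\beta z^2+\int_{(0,\infty)}(\e^{-zr}-1+zr)\,\pi(\dd r),
\]
with $\alpha,\beta\ge0$ and $\int(r\wedge r^2)\,\pi(\dd r)<\infty$, such that $\beta>0$ or $\int_{(0,1)}r\,\pi(\dd r)=\infty$. The mechanism is critical if $\alpha=0$ and subcritical if $\alpha>0$. For the tree that we condition, \emph{$\pi$ is assumed to have unbounded support}.

We speak of trees, but the underlying object is always the exploration process $\rho$, so the Grey condition $\int^\infty\dd z/\psi(z)<\infty$ is not needed. Let $\N^\psi$ be the excursion measure and $\sigma$ the total mass. Let $R_h\rho$ be the tree below level $h$ and $Z_h$ the local time at that level. A \emph{forest of initial mass $x$} is a Poisson point measure of pairs $(u,\rho)$ with intensity $\mathbf 1_{[0,x]}(u)\,\dd u\,\N^\psi[\dd\rho]$, and we write $\PP^\psi_x$ for its law. We call $u$ the \emph{label} of $\rho$. In the same way, the subtrees above a node of degree $r$ have labels in $[0,r]$.

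\subsection{Limit trees and local convergence}
To each mechanism $\psi$ we attach a law $\K^\psi$. If $\alpha=0$, it is the law of the \emph{immortal tree} \cite{Duq}, given by
\[
\K^\psi[F(R_h\rho)]=\N^\psi[Z_hF(R_h\rho)],\qquad h>0 .
\]
If $\alpha>0$, it is the law of the \emph{condensation tree} \cite{He22,ADN}: draw $(s,\rho)$ from $\alpha\mathbf 1_{[0,\sigma]}(s)\,\dd s\,\N^\psi[\dd\rho]$, and graft at $s$ an independent forest of infinite initial mass.

To treat both at once, we adapt the topology of \cite{Jan}. For $h,\ell>0$, remove the subtrees above level $h$ and, at each node, the subtrees with label larger than $\ell$. Let $V_{h,\ell}\in\R_+\times L^1(\R_+)$ be the total mass and the height process of what remains. Random trees \emph{converge locally} if $V_{h,\ell}$ converges in distribution for all $h,\ell>0$. Under the Grey condition our proofs also work with the uniform norm in place of the $L^1$ norm, so the truncated trees then converge for the Gromov-Hausdorff-Prokhorov distance.

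\subsection{Main results}
Fix $\delta>0$ and call a node \emph{large} if its degree is at least $\delta$. Let $W$ be the number of large nodes and $\D_\delta$ the ranked list of their degrees. A \emph{profile} is a list $\rr=(r_1,\dots,r_k)$ with $k\ge1$ and $r_1\ge\dots\ge r_k\ge\delta$. We always write $S=r_1+\dots+r_k$. Set $\Pi=\pi[\delta,\infty)$, $b=\N^\psi[\Delta\ge\delta]$ and
\begin{equation}\label{eq:phi}
\phi(z)=\psi(b+z)-\int_{[\delta,\infty)}\e^{-(b+z)r}\,\pi(\dd r),\qquad w=\frac1{\phi'(0)}\cdot
\end{equation}
Then $\phi$ is the subcritical mechanism of the tree without large nodes, and $w=\N^\psi[\sigma\ind{\Delta<\delta}]$; see Section~\ref{sec:prelim}. The L\'evy measure of $\phi$ is $\e^{-br}\ind{r<\delta}\pi(\dd r)$, so $\phi$ extends to an entire function.

Given $r_1,\dots,r_k>0$, a \emph{gluing} consists of:
\begin{itemize}
\item a tree $\rho_0$ under $\N^\phi$, and forests $\rho_i$ under $\PP^\phi_{r_i}$ for $1\le i\le k$;
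\item a parent map $p\colon\{1,\dots,k\}\to\{0,\dots,k\}$ without cycles, under counting measure;
\item times $s_i\in[0,\sigma(\rho_{p(i)})]$, under Lebesgue measure.
\end{itemize}
Let $\cN_\rr$ be the resulting measure of the tree obtained by grafting each $\rho_i$ on $\rho_{p(i)}$ at $s_i$. Finally, put $Q_k(y)=\PP^\phi_y[\sigma^k]/y$ for $k\ge0$.

\begin{thm}\label{thm:kernel}
The measure $\cN_\rr$ has mass $Q_k(S)$, and
$\N^\psi[\,\cdot\mid\D_\delta=\rr]=\cN_\rr/Q_k(S)$
defines a regular conditional probability. Under it, the height $J$ of the most recent common ancestor of the large nodes is exponentially distributed with mean $w$, for every profile $\rr$.
\end{thm}

If $\delta$ is not an atom of $\pi$, the profile $\rr=(\delta)$ gives the law $\N^\psi[\,\cdot\mid\Delta=\delta]$ of \cite[Theorem 1.5]{ADN}. If $\delta$ is an atom, that law is a mixture over the profiles $(\delta,\dots,\delta)$. The last assertion thus answers \cite[Question 5.12]{ADN}, which asks for the law of $J$ in the atomic case.

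Let $\bar\theta>0$ be the solution of $\phi'(-\bar\theta)=0$. For $c\ge0$, the function $t\mapsto\phi(-t)+c\,\phi'(-t)$ is strictly decreasing on $[0,\bar\theta]$, nonnegative at $0$ and negative at $\bar\theta$. Let $\theta(c)\in[0,\bar\theta)$ be its zero; it is continuous and strictly increasing in $c$. To a threshold and a profile we attach the critical branching mechanism
\begin{equation}\label{eq:Psi}
\Psi_{\delta,\rr}(z)=\phi(z-\theta)+\frac{\phi'(-\theta)}{S}\sum_{i=1}^k\e^{-zr_i},\qquad\text{where }\theta=\theta(k/S).
\end{equation}
The next theorem is our main result.

\begin{thm}\label{thm:main}
Let $\psi$ be critical or subcritical. Let $\delta_n$ be thresholds with $\inf_n\delta_n>0$, and let $\rr^n$ be profiles for these thresholds whose sums $S_n$ go to infinity. The laws $\N^\psi[\,\cdot\mid\D_{\delta_n}=\rr^n]$ converge locally if and only if $\Psi_{\delta_n,\rr^n}$ converges pointwise on $(0,\infty)$. The limit $\Psi$ is then a (sub)critical branching mechanism, and the local limit is $\K^\Psi$. If $\delta_n\to\infty$, the convergence always holds and $\Psi=\psi$.
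\end{thm}

We make three comments.
\begin{enumerate}
\item[(i)] Suppose that $\delta$ is fixed, and let $\nu_n=S_n^{-1}\sum_i\epsilon_{r^n_i}$, where $\epsilon_r$ is the Dirac mass at $r$. Convergence holds exactly when $\nu_n$ has a weak limit $\nu$. In that case, with $\theta=\theta(\nu[\delta,\infty))$ and $\gamma=\phi'(-\theta)$,
\begin{equation}\label{eq:Psinu}
\Psi(z)=\Psi_\nu(z):=\phi(z-\theta)+\gamma\int\e^{-zr}\,\nu(\dd r),\qquad \Psi'(0)=\gamma\Big(1-\int r\,\nu(\dd r)\Big).
\end{equation}
So there is condensation if and only if a positive fraction of the total degree escapes to infinity. This criterion does not depend on the criticality of $\psi$.
\item[(ii)] Take $\psi$ critical and prescribe the two largest degrees, the first one going to infinity. If the second one also goes to infinity, the limit is the immortal tree. If it is fixed, the limit is the condensation tree $\K^\phi$.
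\item[(iii)] We do not treat $\delta_n\to0$. In that regime $S_n\to\infty$ no longer forces the tree to be large.
\end{enumerate}

For a large threshold, the convergence is quantitative and uniform over all profiles. Let $T$ be the time of the first large node, $\rho^-$ the tree with the forest above that node removed, and $\mathcal F_\ell$ the part of this forest with labels at most $\ell$. For the condensation tree, define the same objects at the infinite node.

\begin{thm}\label{thm:tv}
Let $\delta>0$.
\begin{enumerate}
\item[(i)] Let $\psi$ be critical and $h>0$. For every profile $\rr$, the laws of $R_h\rho$ under $\N^\psi[\,\cdot\mid\D_\delta=\rr]$ and under $\K^\psi$ are at total variation distance at most $1-\e^{-h/w}$. Equality holds if $k=1$ and $r_1$ is not an atom of $\pi$. Moreover,
\begin{equation}\label{eq:w}
\frac{\psi^{-1}(\Pi)}{6\,\Pi}\le w\le\frac{\psi^{-1}(\Pi)}{\Pi}\cdot
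\end{equation}
\item[(ii)] Let $\psi$ be subcritical and $0\le\ell<\delta$. For every profile $\rr$, the laws of $(T,\rho^-,\mathcal F_\ell)$ under $\N^\psi[\,\cdot\mid\D_\delta=\rr]$ and under $\K^\psi$ are at total variation distance at most $2\eta(\delta)+2\ell/\delta$, where
\[
\eta(\delta)=\frac1\alpha\Big(\frac\beta\delta+\int r\min(1,r/\delta)\,\pi(\dd r)\Big)\xrightarrow[\delta\to\infty]{}0 .
\]
\end{enumerate}
\end{thm}

\begin{remark}
By mixing, the same bounds hold given any event of positive measure that depends only on $\D_\delta$ and implies $W\ge1$. In particular, a critical tree given $\Delta=\delta$ always converges to the immortal tree. In \cite[Theorem 1.7]{ADN} this is proved in distribution, under the assumption
\[
\lim_{\delta\to\infty}\frac{\pi(\{\delta\})}{w\,\pi(\delta,\infty)\int_{[\delta,\infty)}r\,\pi(\dd r)}=0 .
\]
This assumption fails, for example, when $\beta>0$ and $\pi=\sum_{n\ge1}\e^{-n}\epsilon_n$: by \eqref{eq:w}, the ratio at $\delta=n$ has order $\e^{n/2}/n$. For a single node and a diffuse $\pi$, the upper bound in (i) can also be read from the coupling of \cite{AD26}. Approximations in total variation up to a growing height go back at least to Kersting \cite{Ker}, for size-conditioned discrete trees.
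\end{remark}

Finally, we fix $\delta$ and condition on both $\Delta$ and $W$, which plays the role of the size of the tree. For $t\in(0,\bar\theta)$, let $s(t)=-\phi'(-t)/\phi(-t)$. Let $L_t$ be the probability measure proportional to $\e^{(t-b)r}\ind{r\ge\delta}\pi(\dd r)$, when it exists. For $\kappa\in[0,\infty)$, let $\vartheta$ be the largest $t$ such that $L_t$ exists and
\begin{equation}\label{eq:vartheta}
\kappa+\int r\,L_t(\dd r)\le s(t).
\end{equation}

\begin{corollary}\label{cor:joint}
Let $r_n\to\infty$ and $r_n/k_n\to\kappa\in[0,\infty]$. Then $\N^\psi[\,\cdot\mid\Delta=r_n,\,W=k_n]$ converges locally to $\K^{\Psi_\nu}$, where $\nu=L_\vartheta/s(\vartheta)$ if $\kappa<\infty$ and $\nu=0$ if $\kappa=\infty$. If $\kappa>0$, the limit is a condensation tree. If $\kappa=0$ and $\psi$ is critical, it is the immortal tree $\K^\psi$.
\end{corollary}

For $\kappa=0$, equality or strict inequality in \eqref{eq:vartheta} at $t=\vartheta$ is the analogue of the generic or non-generic case in \cite{Jan,AD14}.

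Section~\ref{sec:prelim} collects the known results that we use. In Section~\ref{sec:kernel} we construct the conditional law and prove a ratio limit theorem for the polynomials $Q_k$, which is the key step. Large thresholds are treated in Section~\ref{sec:large} and bounded ones in Section~\ref{sec:bounded}. Section~\ref{sec:joint} proves Corollary~\ref{cor:joint}. As in \cite{He22}, we only need lower bounds on the conditioned laws, because the candidate limits have mass one.

\section{The exploration process and its decompositions}\label{sec:prelim}

We refer to \cite{DLG} and \cite[Section 2]{ADN} for the exploration process and the grafting operation. The root of a forest is not counted as a node. It becomes a node of degree $x$ when a forest of initial mass $x$ is grafted on a tree. We have
\begin{equation}\label{eq:basic}
\N^\psi[1-\e^{-\lambda\sigma}]=\psi^{-1}(\lambda),\qquad\N^\psi[\sigma]=1/\alpha,\qquad\N^\psi[Z_h]=\e^{-\alpha h}.
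\end{equation}
The process $Z$ is the occupation density of the height process, and $u_h(\lambda)=\N^\psi[1-\e^{-\lambda Z_h}]$ solves $\partial_hu_h=-\psi(u_h)$ with $u_0(\lambda)=\lambda$.

The \emph{branching property} \cite[Proposition 2.4]{ADN} states that, given $R_h\rho$, the subtrees above level $h$, labelled by local time, form a forest with law $\PP^\psi_{Z_h}$.

Let $\pi_1\le\pi$ be a finite measure with mass $\Pi$. Mark each node of degree $r$ independently with probability $(\dd\pi_1/\dd\pi)(r)$. Let $W$ be the number of marked nodes, which is finite since $\sigma$ is. Set
\[
\chi(z)=\psi(z)+\int(1-\e^{-zr})\,\pi_1(\dd r),\quad b=\chi^{-1}(\Pi),\quad\phi=\chi(b+\cdot)-\Pi,\quad\mu(\dd r)=\e^{-br}\pi_1(\dd r).
\]

\begin{proposition}\label{prop:pruning}
The marked tree under $\N^\psi$ is obtained from a tree under $\N^\chi$ by grafting the atoms of a Poisson point measure with intensity $\mathbf 1_{[0,\sigma]}(s)\,\dd s\,\pi_1(\dd r)\,\PP^\psi_r(\dd\rho)$, and marking their roots. The same holds for forests.
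\end{proposition}

This is a case of the pruning theorem of \cite{ADV}. The form under the excursion measure is \cite[Theorem 4.1]{ADN}. It is stated there for the restriction of $\pi$ to a half-line, and its proof, which adds an independent compound Poisson process to the underlying L\'evy process, is the same for any finite $\pi_1$.

The Esscher transform (see \cite{AD12}) gives
\begin{equation}\label{eq:esscher}
\N^\phi=\e^{-\Pi\sigma}\,\N^\chi,\qquad\PP^\phi_x=\e^{bx-\Pi\sigma}\,\PP^\chi_x .
\end{equation}
Consequently $\N^\psi[W\ge1]=\N^\chi[1-\e^{-\Pi\sigma}]=b$ and
\begin{equation}\label{eq:nomark}
\N^\psi[\,\cdot\,;W=0]=\N^\phi,\qquad\PP^\psi_x[\,\cdot\,;W=0]=\e^{-bx}\,\PP^\phi_x .
\end{equation}
Unless we say otherwise, $\pi_1$ is the restriction of $\pi$ to $[\delta,\infty)$. The marked nodes are then the large ones, and the notation agrees with \eqref{eq:phi}.

\section{Conditioning on $\D_\delta=\rr$}\label{sec:kernel}

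In this section $\pi_1$ is arbitrary, provided that $\pi-\pi_1$ has bounded support and $\phi'(0)>0$.

\subsection{The conditional law}
Define $\cP_{x,\rr}$ like $\cN_\rr$, but with $\rho_0$ under $\PP^\phi_x$. For the empty list, these measures are $\PP^\phi_x$ and $\N^\phi$.

\begin{proposition}\label{prop:expansion}
For $k\ge0$ and measurable $F\ge0$,
\begin{equation}\label{eq:expansion}
\N^\psi[F;W=k]=\frac1{k!}\int\mu^{\otimes k}(\dd\rr)\,\cN_\rr[F],\qquad
\PP^\psi_x[F;W=k]=\frac{\e^{-bx}}{k!}\int\mu^{\otimes k}(\dd\rr)\,\cP_{x,\rr}[F].
\end{equation}
For $k\ge1$, we have $\cN_\rr[1]=Q_k(S)$ and $\cP_{x,\rr}[1]=xQ_k(x+S)$.
\end{proposition}

The last formula also holds for $k=0$, where it reads $xQ_0(x)=1$.

\begin{proof}
Apply Proposition~\ref{prop:pruning} to the tree, then to each grafted forest, and so on. On $\{W=k\}$ the procedure stops. A piece of mass $\sigma$ that receives $m$ forests has weight $\e^{-\Pi\sigma}\frac1{m!}\prod_{i\le m}\dd s_i\,\pi_1(\dd r_i)$. By \eqref{eq:esscher}, the exponential turns $\N^\chi$ into $\N^\phi$ and $\PP^\chi_r$ into $\e^{-br}\PP^\phi_r$. We get a sum over plane trees with $k$ non-root vertices, weighted by $\prod_v1/m_v!$, where $m_v$ is the number of children of $v$. A plane tree has $k!$ numberings, and a numbered tree has $\prod_vm_v!$ plane orderings. This proves \eqref{eq:expansion}.

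Write $\sigma_i=\sigma(\rho_i)$. Cayley's multinomial formula (see \cite{Pit}) gives
\[
\sum_p\prod_{i=1}^k\sigma_{p(i)}=\sigma_0(\sigma_0+\dots+\sigma_k)^{k-1}.
\]
Let $\Sigma_y$ be the mass of the trees with label at most $y$ in an infinite $\phi$-forest. Then $\sigma_1+\dots+\sigma_k$ has the law of $\Sigma_S$. By the Mecke formula, for $x\le y$,
\[
\E[\Sigma_x\Sigma_y^{k-1}]=x\int\N^\phi[\sigma\in\dd t]\;t\,\E[(t+\Sigma_y)^{k-1}].
\]
Taking $x=y$ shows that the integral equals $Q_k(y)$. The choices $y=S$ and $y=x+S$ give the two masses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The masses $Q_k(S)$ are finite by Lemma~\ref{lem:poly} below, so the first assertion follows from Proposition~\ref{prop:expansion}.

In a gluing, $J>h$ means that all the children of $0$ are grafted on one and the same subtree of $\rho_0$ above level $h$. Select this subtree by the branching property under $\N^\phi$ and the Mecke formula. The total weight of the gluings on it is $\cN_\rr[1]$. Hence
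\begin{equation}\label{eq:stem}
\N^\psi[F(R_h\rho)\ind{J>h}\mid\D_\delta=\rr]=\N^\phi[Z_hF(R_h\rho)].
\end{equation}
For $F=1$ this equals $\e^{-h/w}$, by \eqref{eq:basic}.
\end{proof}

\subsection{A ratio limit theorem}
Write $\partial=\dd/\dd y$. An entire function $g$ defines an operator $g(\partial)$ on polynomials.

\begin{lemma}\label{lem:poly}
For $k\ge1$, $Q_k$ is a polynomial of degree $k-1$ with nonnegative coefficients, and
\begin{equation}\label{eq:rec}
\phi'(-\partial)Q_k=y\,Q_{k-1},\qquad-\phi(-\partial)Q_k=(k-1)\,Q_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi$ is entire and $\phi'(0)>0$, the function $v(\lambda)=-\phi^{-1}(-\lambda)$ is analytic near $0$. By \eqref{eq:basic}, its Taylor coefficients are $\N^\phi[\sigma^m]/m!>0$ for $m\ge1$, and $\PP^\phi_y[\e^{\lambda\sigma}]=\e^{yv(\lambda)}$ near $0$. Differentiating in $\lambda$,
\[
\sum_{k\ge1}Q_k(y)\frac{\lambda^{k-1}}{(k-1)!}=v'(\lambda)\,\e^{yv(\lambda)}.
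\]
As $v(0)=0$, this gives the first claim. The operator $g(\partial)$ multiplies this series by $g(v(\lambda))$. Now \eqref{eq:rec} follows from $\phi'(-v)\,v'=1$ and $-\phi(-v)=\lambda$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $\phi_n$ and $\phi$ be subcritical mechanisms whose L\'evy measures have bounded support, with $\phi_n\to\phi$ locally uniformly on $\mathbb C$. Let $Q_k$ be built from $\phi_n$. Suppose that $k=k_n\ge1$ and $S=S_n\to\infty$ satisfy $k/S\to c<\infty$. Put $\theta=\theta(c)$ and $\gamma=\phi'(-\theta)$. Then $Q_k'(S)/Q_k(S)\to\theta$ and, for every fixed $j\le\liminf k_n$,
\begin{equation}\label{eq:ratio}
\frac{S^j\,Q_{k-j}(S+y)}{Q_k(S)}\longrightarrow\gamma^j\e^{\theta y}\qquad\text{locally uniformly in }y\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Write $Q_k(y)=\sum_ia_iy^i$, and let $I_n$ be a random integer equal to $i$ with probability $a_iS^i/Q_k(S)$. Since $0\le I_n\le k$, along a subsequence $I_n/S$ converges in law to a bounded variable $\Theta$. For every $m\ge0$,
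\begin{equation}\label{eq:deriv}
\frac{Q_k^{(m)}(S)}{Q_k(S)}=\frac{\E[I_n(I_n-1)\cdots(I_n-m+1)]}{S^m}\in\big[0,(k/S)^m\big],
\end{equation}
and this converges to $\E[\Theta^m]$. By Cauchy's estimates and dominated convergence,
$g_n(\partial)Q_k(S)/Q_k(S)\to\E[g(\Theta)]$
whenever entire functions $g_n$ converge locally uniformly to $g$.

By \eqref{eq:rec}, we have $y\,\phi_n(-\partial)Q_k+(k-1)\,\phi_n'(-\partial)Q_k=0$. Differentiate $m$ times, evaluate at $y=S$ and divide by $SQ_k(S)$. The term in which the factor $y$ is differentiated is $O(1/S)$, so
\[
\E\big[\Theta^m\big(\phi(-\Theta)+c\,\phi'(-\Theta)\big)\big]=0\qquad\text{for all }m\ge0 .
\]
Polynomials are dense in the continuous functions on a compact interval. Therefore $\phi(-\Theta)+c\,\phi'(-\Theta)=0$ almost surely.

This equation may have a root beyond $\bar\theta$, which we now exclude. The polynomial $yQ_{k-1}$ has nonnegative coefficients, so the first identity in \eqref{eq:rec} gives $\E[\Theta^m\phi'(-\Theta)]\ge0$ for all $m$. Since $\phi'(-t)<0$ for $t>\bar\theta$, this would fail for large $m$ if $\PP(\Theta>\bar\theta)$ were positive. Hence $\Theta=\theta$, and $I_n/S\to\theta$ in probability along the whole sequence.

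It follows that $Q_k'(S)/Q_k(S)\to\theta$ and that, locally uniformly in $y$,
\[
\frac{Q_k(S+y)}{Q_k(S)}=\E\big[(1+y/S)^{I_n}\big]\to\e^{\theta y},\qquad
\frac{S\,Q_{k-1}(S)}{Q_k(S)}=\frac{\phi_n'(-\partial)Q_k(S)}{Q_k(S)}\to\gamma .
\]
Applying this to $k,k-1,\dots,k-j$ gives \eqref{eq:ratio}. If $k-j=0$ along a subsequence, then $c=\theta=0$, and the first limit also holds for $Q_0(y)=1/y$.
\end{proof}

\section{Local limit for a large threshold}\label{sec:large}

\begin{lemma}\label{lem:bw}
We have $b\le1/\delta$, and \eqref{eq:w} holds.
\end{lemma}

\begin{proof}
By convexity, $\Pi=\chi(b)\ge\chi'(0)\,b\ge\delta\,\Pi\,b$. Since $\chi'$ is nonnegative, increasing and concave, $b\chi'(b)/2\le\chi(b)\le b\chi'(b)$. As $\chi'(b)=1/w$, this reads $b/(2\Pi)\le w\le b/\Pi$.

Next, $\psi(b)=\int\e^{-br}\pi_1(\dd r)\le\Pi$, and also $\psi(b)\ge\int(\e^{-br}-1+br)\,\pi_1(\dd r)$. Adding the two expressions and using $2\e^{-x}-1+x\ge\log2$, we get $\psi(b)\ge\Pi/3$. By convexity $\psi(3b)\ge\Pi$. So $b\le\psi^{-1}(\Pi)\le3b$, and \eqref{eq:w} follows.
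\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
(i) By \eqref{eq:stem} and \eqref{eq:nomark}, both laws dominate the measure $F\mapsto\N^\phi[Z_hF(R_h\rho)]$, whose mass is $\e^{-h/w}$. This gives the bound. Let $k=1$ and $\pi(\{r_1\})=0$. The event that $R_h\rho$ has a node of degree exactly $r_1$ has conditional probability $1-\e^{-h/w}$. It is null for $\N^\psi$, hence for $\K^\psi$. So equality holds.

(ii) We may assume that $2\eta(\delta)<1$. Let $G$ be the set of gluings in which $0$ has a single child $i$, and nothing is grafted on the trees of $\rho_i$ with label at most $\ell$. On $G$, the other $k-1$ forests are glued on the rest of $\rho_i$, with total weight $(r_i-\ell)Q_{k-1}(S-\ell)$ by Proposition~\ref{prop:expansion}. So the conditional law of $(T,\rho^-,\mathcal F_\ell)$ dominates $q\Lambda$, where $\Lambda$ is the probability measure
\[
\Lambda=\big(w^{-1}\mathbf 1_{[0,\sigma]}(s)\,\dd s\,\N^\phi[\dd\rho]\big)\otimes\PP^\phi_\ell
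\qquad\text{and}\qquad
q=\frac{w\,(S-k\ell)\,Q_{k-1}(S-\ell)}{Q_k(S)}\cdot
\]
By \eqref{eq:nomark}, the law of the triple under $\K^\psi$ dominates $\alpha w\e^{-b\ell}\Lambda$. The distance is therefore at most $1-\min(q,\alpha w\e^{-b\ell})$.

Recall that $k/S\le1/\delta$. Lemma~\ref{lem:poly} gives $Q_{k-1}(S-\ell)\ge(1-k\ell/S)\,Q_{k-1}(S)$, which is also true for $k=1$. The function
\[
\phi'(-z)=\frac1w-2\beta z-\int_{(0,\delta)}r(\e^{zr}-1)\,\e^{-br}\,\pi(\dd r)
\]
has nonpositive Taylor coefficients, apart from the constant one. So \eqref{eq:rec} and \eqref{eq:deriv} give $SQ_{k-1}(S)\ge\phi'(-1/\delta)\,Q_k(S)$. Since $w\le1/\alpha$ and $\e^x-1\le2x$ on $[0,1]$, we have $w\phi'(-1/\delta)\ge1-2\eta(\delta)$. Thus
\[
q\ge(1-2\eta(\delta))(1-\ell/\delta)^2\ge1-2\eta(\delta)-2\ell/\delta .
\]
Finally, using $b\le1/\delta$,
\[
1-\alpha w=w\Big(\int_{[\delta,\infty)}r\,\pi(\dd r)+2\beta b+\int_{(0,\delta)}r(1-\e^{-br})\,\pi(\dd r)\Big)\le2\eta(\delta).
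\]
Hence $\alpha w\e^{-b\ell}\ge1-2\eta(\delta)-\ell/\delta$, which ends the proof.
\end{proof}

\begin{remark}
Take $\ell=0$ in the proof of (ii). The node at which condensation occurs is the node $i$ with probability $r_i/S$, up to a total error of at most $2\eta(\delta)$. It need not be the node of maximal degree.
\end{remark}

\section{Local limit for a bounded threshold}\label{sec:bounded}

\subsection{The visible part of a gluing}
Fix $h>0$, and take $\ell$ large enough for the L\'evy measure of $\phi$ to be carried by $(0,\ell]$. The \emph{visible} part of a tree is what remains after the truncation defining $V_{h,\ell}$; the rest is \emph{hidden}. Throughout this section, $F\ge0$ is a function of $V_{h,\ell_0}$ for some $\ell_0\le\ell$. It depends only on the visible part.

For $\xx\in(0,\ell]^j$, let $\cM_\xx$ be the restriction of $\cN_\xx$ to the gluings in which all $j$ grafted roots have height less than $h$. Under $\cM_\xx$, set
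\[
Y=Z_h-(x_1+\dots+x_j).
\]
When $\xx=\rr\wedge\ell:=(r_i\wedge\ell)_i$, we also set $X=Z_h+\sum_i(r_i-\ell)^+=Y+\sum_ir_i$.

\begin{lemma}\label{lem:visible}
For $\rr=(r_1,\dots,r_k)$ and $I\subset\{1,\dots,k\}$, write $\rr_I=(r_i)_{i\in I}$. Then
\begin{equation}\label{eq:visible}
\cN_\rr[F]=\sum_{I}\cM_{\rr_I\wedge\ell}\big[F\,X\,Q_{k-|I|}(S+Y)\big].
\end{equation}
The term $I$ corresponds to the gluings whose set of visible grafted roots is $I$. Given the visible part, the hidden part is distributed according to $\cP_{X,\rr_{I^c}}$.
\end{lemma}

\begin{proof}
The set $I$ of visible roots is stable under taking ancestors. For $i\in I$, split $\rho_i$ at the label $r_i\wedge\ell$ into two independent forests, the second of which is hidden. The visible roots are grafted on $\rho_0$ and on the first forests, below level $h$. This is a gluing under $\cM_{\rr_I\wedge\ell}$.

Apply the branching property to these pieces one after the other, starting from $\rho_0$, each at the level $h$ minus the height of its root. Given the visible part, their subtrees above level $h$ form a $\phi$-forest of initial mass $Z_h$. Together with the second forests, they form a $\phi$-forest of initial mass $X$. The forests with index outside $I$ are glued on it in all possible ways. By Proposition~\ref{prop:expansion}, the total weight is $XQ_{k-|I|}(X+\sum_{i\notin I}r_i)$, and $X+\sum_{i\notin I}r_i=S+Y$.
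\end{proof}

Let $\nu$ be a finite measure on $(0,\infty)$ with mass $c$ and $\int r\,\nu(\dd r)\le1$. Define $\theta=\theta(c)$, $\gamma=\phi'(-\theta)$ and $\Psi=\Psi_\nu$ as in \eqref{eq:Psinu}. Then $\Psi(0)=0$, and $\Psi$ is a (sub)critical mechanism of infinite variation. Its L\'evy measure is $\gamma\nu$ plus $\e^{\theta r}$ times that of $\phi$. On $(0,\infty]$, define
\[
\bar\nu(\dd r)=(r-\ell)^+\nu(\dd r)+\Big(1-\int x\,\nu(\dd x)\Big)\epsilon_\infty(\dd r).
\]

\begin{lemma}\label{lem:limit}
We have
\begin{equation}\label{eq:limit}
\K^\Psi[F]=\sum_{j\ge0}\frac{\gamma^j}{j!}\Big\{\int\nu^{\otimes j}(\dd\rr)\,\cM_{\rr\wedge\ell}\big[FZ_h\e^{\theta Y}\big]+j\int\big(\bar\nu\otimes\nu^{\otimes(j-1)}\big)(\dd\rr)\,\cM_{\rr\wedge\ell}\big[F\e^{\theta Y}\big]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Section~\ref{sec:prelim} to $\Psi$ with $\pi_1=\gamma\nu$. Then $\Pi=\gamma c$ and $\chi=\phi(\cdot-\theta)+\gamma c$. So $b=\theta$ and $\mu(\dd r)=\gamma\e^{-\theta r}\nu(\dd r)$, and the mechanism without marked nodes is \emph{the same} $\phi$.

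Insert \eqref{eq:visible} in \eqref{eq:expansion} and sum over the hidden marked nodes. By the second formula in \eqref{eq:expansion}, the hidden part then has the measure $\e^{\theta X}\PP^\Psi_X$. Thus, under $\N^\Psi$ and given the visible part and its degrees, the hidden part is a $\Psi$-forest of initial mass $X$. Moreover
\begin{equation}\label{eq:XF}
\N^\Psi[XF]=\sum_{j\ge0}\frac{\gamma^j}{j!}\int\nu^{\otimes j}(\dd\rr)\,\cM_{\rr\wedge\ell}\big[FX\e^{\theta Y}\big].
\end{equation}
By symmetry in the $r_i$, this is the right-hand side of \eqref{eq:limit} without the atom of $\bar\nu$ at infinity.

If $\Psi$ is critical, there is no such atom. By \eqref{eq:basic}, the local time at level $h$ of the whole tree has conditional mean $X$. So $\K^\Psi[F]=\N^\Psi[XF]$, as required.

Suppose now that $a=\Psi'(0)=\gamma\,\bar\nu(\{\infty\})>0$, and consider the time $s$ at which the infinite forest is grafted. If $s$ is hidden, the grafting does not change $F$. The hidden mass has conditional mean $X/a$, so this case contributes $\N^\Psi[XF]$.

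If $s$ is visible, we may replace the infinite forest by one with law $\PP^\Psi_\ell$. Expand both the tree and this forest by \eqref{eq:expansion}. A gluing with one distinguished non-root index splits uniquely into the descendants of that index and the rest. We therefore obtain $\sum_{m\ge0}\frac{a\e^{-\theta\ell}}{m!}\int\mu^{\otimes m}(\dd\rr)\,\cN_{(\ell,\rr)}$, restricted to the gluings in which the first root is visible. Summing over the hidden nodes as before, this case contributes
\[
a\sum_{j\ge1}\frac{\gamma^{j-1}}{(j-1)!}\int\nu^{\otimes(j-1)}(\dd\rr)\,\cM_{(\ell,\,\rr\wedge\ell)}\big[F\e^{\theta Y}\big].
\]
This is the contribution of the atom at infinity in \eqref{eq:limit}.
\end{proof}

\subsection{Convergence}
Let $\delta_n$ be a monotone sequence with limit $\delta\in(0,\infty)$. The half-lines $[\delta_n,\infty)$ converge to a set $B$, equal to $[\delta,\infty)$ or $(\delta,\infty)$. Let $b_n,\phi_n$ correspond to $\delta_n$, and let $b,\phi$ correspond to $\pi_1=\mathbf 1_B\pi$. Then $b_n\to b$, and $\phi_n\to\phi$ locally uniformly on $\mathbb C$ by dominated convergence. Also $\phi'(0)\ge\int_Br\,\pi(\dd r)>0$.

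\begin{proposition}\label{prop:conv}
In this setting, assume that $S_n\to\infty$ and that $\nu_n=S_n^{-1}\sum_i\epsilon_{r^n_i}$ converges weakly to $\nu$. Then $\Psi_{\delta_n,\rr^n}\to\Psi_\nu$ pointwise, and $\N^\psi[\,\cdot\mid\D_{\delta_n}=\rr^n]$ converges locally to $\K^{\Psi_\nu}$.
\end{proposition}

\begin{proof}
The ratio $k_n/S_n$ is the mass of $\nu_n$, so it converges to the mass $c$ of $\nu$. The zero $\theta(c)$ is simple, so the corresponding zeros for $\phi_n$ converge to it. This gives the first claim.

Fix $h,\ell_0>0$ and $\ell\ge\max(\ell_0,\sup_n\delta_n)$. Let $F\ge0$ be a bounded continuous function of $V_{h,\ell_0}$. It suffices to prove that
\begin{equation}\label{eq:liminf}
\liminf_n\N^\psi[F\mid\D_{\delta_n}=\rr^n]\ge\K^{\Psi_\nu}[F],
\end{equation}
since we may then replace $F$ by $\|F\|_\infty-F$. We may assume that $k=k_n$ is constant or goes to infinity. In the first case $\nu=0$, and only the terms $j\le1$ appear in \eqref{eq:limit}.

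Write $S=S_n$, and let $\cM^n$ and $Q_k$ be built from $\phi_n$. Set
\[
A^n_j(y)=\frac{S^jQ_{k-j}(S+y)}{Q_k(S)},\qquad
m^n_j=S^{-j}\sum_{i_1,\dots,i_j\text{ distinct}}\epsilon_{(r^n_{i_1},\dots,r^n_{i_j})},
\]
and $\bar m^n_j(\dd\rr)=(r_1-\ell)^+m^n_j(\dd\rr)$. By Lemma~\ref{lem:visible} and symmetry, $\N^\psi[F\mid\D_{\delta_n}=\rr^n]$ equals
\begin{equation}\label{eq:prelimit}
\sum_{j=0}^k\frac1{j!}\Big\{\int m^n_j(\dd\rr)\,\cM^n_{\rr\wedge\ell}\big[FZ_hA^n_j(Y)\big]+j\int\bar m^n_j(\dd\rr)\,\cM^n_{\rr\wedge\ell}\big[FA^n_j(Y)\big]\Big\}.
\end{equation}

\emph{The measures.} We work on the compact space $[\inf_n\delta_n,\infty]$. The measure $(r-\ell)^+\nu_n(\dd r)$ has mass $1-\int(r\wedge\ell)\,\nu_n(\dd r)$, so it converges weakly to $\bar\nu$. Both $\nu_n$ and $r\,\nu_n(\dd r)$ have bounded mass, so adding the tuples with a repeated index changes $m^n_j$ and $\bar m^n_j$ by a mass $O(1/S)$. Hence $m^n_j\to\nu^{\otimes j}$ and $\bar m^n_j\to\bar\nu\otimes\nu^{\otimes(j-1)}$ weakly.

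\emph{The integrands.} Let $\xx^n\to\xx$ in $(0,\ell]^j$ and $\iota\in\{0,1\}$. We claim that
\begin{equation}\label{eq:lsc}
\liminf_n\cM^n_{\xx^n}\big[FZ_h^\iota A^n_j(Y)\big]\ge\gamma^j\cM_\xx\big[FZ_h^\iota\e^{\theta Y}\big].
\end{equation}
By \eqref{eq:nomark}, we can write all these measures on one space. Take $\rho_0$ under $\N^\psi$, and take $\rho_i$ to be the part with labels at most $x_i^n$ of an infinite $\psi$-forest. Multiply by $\e^{b_n\sum_ix^n_i}$ and by the indicator that no piece has a degree in $[\delta_n,\infty)$. The measure $\cM_\xx$ is written in the same way with $\xx$, $b$ and $B$.

For almost every gluing counted by $\cM_\xx$, no label of the $i$-th infinite forest equals $x_i$, and each grafting time is less than the mass of the parent piece. Each piece has finitely many nodes of degree above $\delta/2$. So, for large $n$, the same parent map and the same times define a gluing counted by $\cM^n_{\xx^n}$, and the grafted roots keep their heights.

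The two trees differ only through the $j$ forests with labels between $x_i$ and $x^n_i$. The mass of these forests and their local time at level $h$ go to $0$. Under the Grey condition, so does their height. Thus $Z_h$ and $Y$ converge. The height processes differ by the insertion or removal of $j$ intervals of vanishing length, so they converge in $L^1$, and uniformly under the Grey condition. Hence $F$ converges too. By Lemma~\ref{lem:ratio}, $A^n_j(y)\to\gamma^j\e^{\theta y}$ locally uniformly, and Fatou's lemma gives \eqref{eq:lsc}.

Now use Skorokhod's representation for the measures $m^n_j$ and $\bar m^n_j$ (normalized when their limit is not zero), together with \eqref{eq:lsc} and Fatou's lemma. The lower limit of each term of \eqref{eq:prelimit} is at least the corresponding term of \eqref{eq:limit}. Summing over $j$ gives \eqref{eq:liminf}.
\end{proof}

\begin{lemma}\label{lem:inj}
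The laws of the variables $V_{h,\ell}$ under $\K^\Psi$ determine $\Psi$.
\end{lemma}

\begin{proof}
As $\ell\to\infty$, the occupation density at a level $a<h$ of the truncated height process increases to the local time $Z_a\in[0,\infty]$ of the whole tree. So the law of $Z_a$ is determined for almost every $a$. We have
\[
\K^\Psi[\e^{-\lambda Z_a}]=\N^\Psi[Z_a\e^{-\lambda Z_a}]=\partial_\lambda u_a(\lambda),\qquad\lambda>0 .
\]
In the critical case this is the definition of $\K^\Psi$. In the subcritical case, $Z_a=\infty$ if the infinite node is below level $a$, and the mass above level $a$ has conditional mean $Z_a/\Psi'(0)$ under $\N^\Psi$. So $u$ is determined, and with it $\Psi=-\partial_au_a|_{a=0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\delta_n\to\infty$. If $\psi$ is critical, then $w=\N^\psi[\sigma\ind{\Delta<\delta_n}]\to\infty$. The variable $V_{h,\ell}$ is a function of $R_h\rho$, and also of $(T,\rho^-,\mathcal F_\ell)$. So Theorem~\ref{thm:tv} gives the local convergence to $\K^\psi$ in both cases.

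For the mechanisms, convexity gives $-\phi(-\theta)\ge\theta\,\phi'(-\theta)$, so $\theta(k/S)\le k/S\le1/\delta_n$. Moreover $b\le1/\delta_n$, and $\phi'(-\theta)\le1/w$ stays bounded. By \eqref{eq:phi} and \eqref{eq:Psi}, we get $\Psi_{\delta_n,\rr^n}\to\psi$ on $(0,\infty)$.

In general, the measures $\nu_n$ are tight, because $\int r\,\nu_n(\dd r)=1$ and $\inf_n\delta_n>0$. So every subsequence has a further subsequence along which either $\delta_n\to\infty$ or Proposition~\ref{prop:conv} applies. Along it, the mechanisms converge to some (sub)critical $\Psi$ and the trees converge to $\K^\Psi$. By Lemma~\ref{lem:inj}, the trees have a single limit point if and only if the mechanisms do.

It remains to justify the criterion in comment (i). For fixed $\delta$, the mechanism $\Psi_\nu$ determines $\nu$: its L\'evy measure on $[\delta,\infty)$ is $\gamma\nu$, and $\gamma=\Psi_\nu'(0)+\int r\,\gamma\nu(\dd r)$.
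\end{proof}

\section{Conditioning on $\Delta=r$ and $W=k$}\label{sec:joint}

The threshold $\delta$ is now fixed. In \eqref{eq:expansion}, select uniformly an index at which the degree is maximal. This shows that a regular version of $\N^\psi[\,\cdot\mid\Delta=r,W=k]$ is the mixture of the laws $\cN_\rr/Q_k(S)$, where $r_1=r$ and $(r_2,\dots,r_k)$ has law proportional to
\begin{equation}\label{eq:mix}
\frac{Q_k(S)}{\#\{1\le i\le k\colon r_i=r\}}\prod_{i=2}^k\ind{r_i\le r}\,\mu(\dd r_i).
\end{equation}
We use this version in Corollary~\ref{cor:joint}. It is defined for all large $r$.

Let us check that $\vartheta$ exists. The function $s$ decreases continuously from $\infty$ to $0$ on $(0,\bar\theta)$, and $\theta(1/s(t))=t$. The mean of $L_t$ is nondecreasing in $t$, at least $\delta$, and finite for $t\le b$. It is also the derivative of $\log\int\e^{tr}\mu(\dd r)$. So the solutions of \eqref{eq:vartheta} form a nonempty interval, whose right end is less than $\bar\theta$ and is itself a solution by monotone convergence. If the inequality is strict at $\vartheta$, then $L_\vartheta$ has no positive exponential moment, for otherwise the interval would extend further.

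\begin{proof}[Proof of Corollary~\ref{cor:joint}]
We have $S\ge r_n\to\infty$. By Proposition~\ref{prop:conv}, Skorokhod's representation and dominated convergence, it is enough to show that $S^{-1}\sum_i\epsilon_{r_i}\to\nu$ in probability under \eqref{eq:mix}. If $\kappa=\infty$, this is clear since $k/S\le k_n/r_n\to0$.

Let $\kappa<\infty$, so that $k\to\infty$. Write $L=L_\vartheta$, $s=s(\vartheta)$ and $x=S/k$. Under a probability measure $\mathbb Q$, let $r_2,\dots,r_k$ be independent with law $L$. The density of \eqref{eq:mix} with respect to $\mathbb Q$ is proportional to
\[
U=C\,\ind{\max_ir_i\le r_n}\,\e^{kG_k(x)},\qquad G_k(x)=\frac1k\log\frac{Q_k(kx)}{Q_k(ks)}-\vartheta(x-s),
\]
where $C\in[1/k,1]$ accounts for ties. By Lemma~\ref{lem:ratio} and a subsequence argument, $G_k'(x)\to\theta(1/x)-\vartheta$ uniformly in $x\ge\delta$. This limit is bounded, strictly decreasing, and vanishes at $s$. As $G_k(s)=0$, the functions $G_k$ are uniformly Lipschitz and
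\begin{equation}\label{eq:G}
\sup_xG_k(x)\to0,\qquad\limsup_k\sup_{|x-s|\ge\zeta}G_k(x)<0\quad\text{for every }\zeta>0 .
\end{equation}

We next show that $\mathbb Q[U]\ge\e^{-o(k)}$. There are laws $L^M$ on $[\delta,M]$ whose mean tends to $s-\kappa$ and whose relative entropy $\mathsf H_M$ with respect to $L$ tends to $0$ as $M\to\infty$. If \eqref{eq:vartheta} is an equality at $\vartheta$, take $L$ conditioned on $[\delta,M]$. Otherwise, take $L^M$ proportional to $\e^{t_Mr}\ind{r\le M}L(\dd r)$, with $t_M>0$ chosen so that the mean is $s-\kappa$. This is possible for large $M$, and $t_M\to0$, because $L$ has no positive exponential moment. Then $\mathsf H_M\le t_M(s-\kappa)-\log L[\delta,M]\to0$.

Fix $\zeta>0$ and a large $M$. A change of measure and the law of large numbers under $L^M$ give
\[
\mathbb Q\big(|x-s|<\zeta,\ \max_{i\ge2}r_i\le M\big)\ge\e^{-k(\mathsf H_M+o(1))}.
\]
Since $r_n\ge M$ eventually and $G_k$ is uniformly Lipschitz, letting $M\to\infty$ and then $\zeta\to0$ gives $\mathbb Q[U]\ge\e^{-o(k)}$.

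By \eqref{eq:G}, it follows that $x\to s$ in probability under \eqref{eq:mix}. It also follows that events of exponentially small $\mathbb Q$-probability stay negligible under \eqref{eq:mix}. By Hoeffding's inequality, the empirical law of $r_2,\dots,r_k$ therefore converges to $L$ in probability. Hence $S^{-1}\sum_i\epsilon_{r_i}\to L/s=\nu$.

Finally, \eqref{eq:vartheta} gives $\int r\,\nu(\dd r)\le1-\kappa/s$, so $\Psi_\nu$ is subcritical when $\kappa>0$. If $\psi$ is critical, then $-\phi(-b)=\Pi$ and $\phi'(-b)=\int_{[\delta,\infty)}r\,\pi(\dd r)$. For $\kappa=0$, \eqref{eq:vartheta} is thus an equality at $t=b$. So $\vartheta=b$ and $\gamma\nu=\mathbf 1_{[\delta,\infty)}\pi$, and \eqref{eq:phi} gives $\Psi_\nu=\psi$.
\end{proof}

\begin{center}\textbf{Index of notation}\end{center}
\begin{center}
\begin{tabular}{ll}
$\N^\psi$, $\PP^\psi_x$, $\K^\psi$ & L\'evy tree, forest, and immortal or condensation tree\\
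$\D_\delta$, $W$ & ranked degrees of the large nodes, and their number\\
$\rr$, $k$, $S$ & a profile, its length and its sum\\
$\Pi$, $b$, $\phi$, $w$ & quantities attached to the threshold, \eqref{eq:phi}\\
$\cN_\rr$, $\cP_{x,\rr}$, $\cM_\xx$ & gluings on a tree, on a forest, and below level $h$\\
$Q_k(y)$ & $\PP^\phi_y[\sigma^k]/y$\\
$\theta(c)$ & zero of $t\mapsto\phi(-t)+c\,\phi'(-t)$ in $[0,\bar\theta)$\\
$\Psi_{\delta,\rr}$, $\Psi_\nu$ & mechanisms defined in \eqref{eq:Psi} and \eqref{eq:Psinu}
\end{tabular}
\end{center}
\end{document}
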